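\documentclass[11pt]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\EE}{\mathsf E}
\newcommand{\PP}{\mathsf P}
\newcommand{\RR}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\io}{\iota}
\DeclareMathOperator{\inte}{int}

\begin{document}
\title{\bf Optimal stopping of linear switching diffusions: a corrected integral equation and uniqueness without a sign condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

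\begin{abstract}
We study infinite horizon optimal stopping of a linear switching diffusion with an increasing running cost. The dimension and the finite number of regimes are arbitrary, the discount rate may depend on the regime, and the noise may be degenerate. We show that the integral equation of Ernst and Mei for the optimal boundary omits a term, and that it fails in their own detection problem. We derive the correct equation and prove that it determines the continuation region without the usual condition on the sign of the cost along a candidate boundary. For nondegenerate noise, uniqueness holds among all open sets whose layers are nonempty and contain no orthant. For degenerate noise it holds among all monotone boundaries, provided that the noise can move all coordinates upwards at once. Examples show that these restrictions are needed. The results are applied to the quickest detection of several Markovian drifts.
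\end{abstract}

\noindent{\bf Keywords.} Optimal stopping, switching diffusions, nonlinear integral equation, free-boundary problem, quickest detection.

\smallskip
\noindent{\bf MSC 2020 Codes}: Primary: 60G40. Secondary: 35R35, 45G15, 60J60.

\section{Introduction}

Let $\alpha$ be a Markov chain on $M=\{1,\dots,m\}$ with generator $Q=(q_{\io\jmath})$, and let $W$ be an independent $n$-dimensional standard Brownian motion. We consider the linear switching diffusion
\begin{equation}\label{sde}
dX^i_t=\Big(a^i(\alpha_t)+\sum_{j=1}^db^{ij}(\alpha_t)X^j_t\Big)dt+X^i_t\sum_{j=1}^n\sigma^{ij}(\alpha_t)\,dW^j_t,\qquad i=1,\dots,d,
\end{equation}
in $E=(0,\infty)^d$, together with the optimal stopping problem
\begin{equation}\label{osp}
V(\io,x)=\inf_\tau\EE_{\io,x}\int_0^\tau e^{-\Lambda_t}H(\alpha_t,X_t)\,dt,\qquad \Lambda_t=\int_0^t\lambda(\alpha_s)\,ds .
\end{equation}
The running cost $H$ is increasing in $x$. The continuation region $C=\{V<0\}$ has one layer $C_\io\subset E$ for each regime, and we seek an equation which determines these layers.

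For diffusions without switching, the standard equation for an unknown region $A$ is
\begin{equation}\label{old}
\EE_{\io,x}\int_0^\infty e^{-\Lambda_t}(HI_A)(\alpha_t,X_t)\,dt=0\qquad\text{for }(\io,x)\in\partial A,
\end{equation}
where $I_A$ is the indicator of $A$. The method for proving uniqueness is due to Peskir \cite{Pe}; see also \cite{PS}. It was applied to multidimensional problems in \cite{CS,CCMS}, and to quickest detection by Ernst and Peskir \cite{EP} in the elliptic case and by Ernst, Mei and Peskir \cite{EMP} in the hypoelliptic case. The method requires a sign condition: the running cost must be nonnegative on the candidate stopping set or on its boundary. The work closest to ours is that of Ernst and Mei \cite{EM}. They take $d=m=2$, a diagonal invertible $\sigma$, a constant $\lambda$, a concave coercive $H$ and a recurrence assumption. Their Theorem 5.1 states that the optimal boundary is the only solution of \eqref{old} among bounded continuous curves on which $H\ge0$. (Our references to \cite{EM} concern the arXiv version. We have not compared it with the journal version.)

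Two difficulties arise. The first is that \eqref{old} is not the right equation when there is switching. The layers of $C$ generally differ, so a jump of $\alpha$ can carry the process from the stopping region back into $C$, and \eqref{old} does not account for this. Such transition regions are familiar from option pricing \cite{BE}, and in the regime switching problem of \cite{LP} the boundary equation contains the unknown value function. Propositions \ref{fail} and \ref{faildet} below show that Theorem 5.1 of \cite{EM} is false as stated. We obtain a correct equation, with $A$ as its only unknown, by replacing the upper limit in \eqref{old} with
\begin{equation}\label{zeta}
\zeta_A=\text{the first jump time $T$ of $\alpha$ such that }(\alpha_{T-},X_T)\notin A .
\end{equation}

The second difficulty is uniqueness. With switching, the sign condition needed by Peskir's method is no longer $H\ge0$. It involves the candidate value function in the other regimes. Our main result, Theorem \ref{main}, shows that no sign condition is needed, because it follows from the equation. If $\sigma$ is nondegenerate, the candidates need not even be described by graphs. To our knowledge this is new for $d\ge2$ even without switching. The theorem holds for all $d$ and $m$ and for regime dependent $\lambda$. It requires neither recurrence nor continuity, concavity or coercivity of $H$, and it covers degenerate diffusions, including those of \cite{EMP}. The key step is to prove that the function generated by any solution is increasing in $x$. In analytic terms, we show that a no-sign obstacle problem reduces to an ordinary one. Deducing monotonicity from a maximum principle for directional derivatives is a classical idea for such problems (see \cite{PSU}). We use a coupling version of it, which requires no ellipticity and no derivatives of $H$.

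Section \ref{s2} contains the assumptions and some estimates for a fixed regime. Section \ref{s3} identifies the optimal stopping region. Section \ref{s4} proves the monotonicity of solutions to the free-boundary problem. Section \ref{s5} contains the main theorem, the comparison with \eqref{old}, and examples on sharpness. Section \ref{s6} treats quickest detection.

\section{Preliminaries}\label{s2}

We write $x\le y$ if $x_i\le y_i$ for all $i$, and $x\ll y$ if $x_i<y_i$ for all $i$. A function is \emph{increasing} if it preserves $\le$. A set $B$ is a \emph{lower set} if $x\le y\in B$ implies $x\in B$. An \emph{orthant} is a set $\{y:y\ge x\}$, and $\one=(1,\dots,1)$. The layers of $A\subset M\times E$ are denoted by $A_\io$, and boundaries are taken relative to $M\times E$. The following two assumptions are in force throughout.

\begin{assumption}\label{A1}
For each $\io\in M$ we have $\lambda(\io)>0$, $a^i(\io)\ge0$, and $b^{ij}(\io)\ge0$ for $i\ne j$. The range of the $d\times n$ matrix $\sigma(\io)$ contains a vector $v\gg0$.
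\end{assumption}

\begin{assumption}\label{A2}
For each $\io\in M$, the function $H(\io,\cdot):E\to\RR$ is Borel, bounded below and increasing, with $H(\io,x)<H(\io,y)$ for $x\ll y$. Moreover,
\begin{equation}\label{growth}
\sup\{H(\io,2x):H(\io,x)\le N\}<\infty\qquad\text{for every }N .
\end{equation}
\end{assumption}

Fix $c_0\ge0$ with $H\ge-c_0$. Condition \eqref{growth} holds if $H(\io,\cdot)$ is bounded, or has bounded sublevel sets, or is concave; in the last case $H(\io,2x)\le2H(\io,x)+c_0$. The hypotheses of \cite{EM} imply both assumptions, since a concave increasing function on a half-line which tends to infinity is strictly increasing.

The infimum in \eqref{osp} is over $[0,\infty]$-valued stopping times of the augmented filtration of $(\alpha,W)$. Terms of the form $e^{-\Lambda_\tau}(\cdots)$ are zero on $\{\tau=\infty\}$, and $0\cdot\infty=0$. Put $D=\{V=0\}$, and let $\tau_D$ be the first entry time of $(\alpha,X)$ into $D$.

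Let $X^{\io,x}$ solve \eqref{sde} with $\alpha$ frozen at $\io$. Put $q_\io=-q_{\io\io}$, $r_\io=\lambda(\io)+q_\io$ and $\kappa=\max_\io q_\io/r_\io<1$, and define
\begin{gather*}
Rg(\io,x)=\EE\int_0^\infty e^{-r_\io t}g(\io,X^{\io,x}_t)\,dt,\qquad
Jg(\io,x)=\sum_{\jmath\ne\io}q_{\io\jmath}\,g(\jmath,x),\\
Gg(\io,x)=\EE_{\io,x}\int_0^\infty e^{-\Lambda_t}g(\alpha_t,X_t)\,dt .
\end{gather*}
The operator $RJ$ has norm at most $\kappa$ on bounded functions. Conditioning on the first jump of $\alpha$ shows that, for bounded $g$, the function $Gg=\sum_{l\ge0}(RJ)^lRg$ is the only bounded solution of $u=R(g+Ju)$. For $g$ bounded below and any stopping time $\tau$, the strong Markov property gives
\begin{align}
Gg(\io,x)&=\EE_{\io,x}\Big[\int_0^\tau e^{-\Lambda_t}g(\alpha_t,X_t)\,dt+e^{-\Lambda_\tau}Gg(\alpha_\tau,X_\tau)\Big],\label{DG}\\
Rg(\io,x)&=\EE\Big[\int_0^\tau e^{-r_\io t}g(\io,X^{\io,x}_t)\,dt+e^{-r_\io\tau}Rg(\io,X^{\io,x}_\tau)\Big].\label{DR}
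\end{align}

\subsection{The diffusion in a fixed regime}

We identify $E$ with $\RR^d$ by $y=(\log x_1,\dots,\log x_d)$. This preserves the order and the topology. Segments, distances and Lipschitz constants refer to the variable $y$ and the maximum norm $|\cdot|$. The letter $K$ denotes a constant which may change from line to line.

Fix $\io$ and omit it from the notation. The frozen process becomes
\[
dY^y_t=\beta(Y^y_t)\,dt+\sigma\,dW_t,\quad Y^y_0=y,\qquad
\beta^i(y)=a^ie^{-y_i}+\sum_jb^{ij}e^{y_j-y_i}-\frac12\sum_j(\sigma^{ij})^2 .
\]
It does not explode, because \eqref{sde} is linear and each $\beta^i$ is bounded below. Choose $v=\sigma e$ with $e\in\RR^n$ and $v\ge\one$. The function $\beta^i$ is increasing in $y_j$ for $j\ne i$, and
\begin{equation}\label{sub}
\beta(y+h\one)\le\beta(y)\qquad\text{for }h\ge0 .
\end{equation}
Thus $Y-\sigma W$ solves a cooperative ordinary differential equation. For such equations a subsolution which starts below a supersolution stays below it (Kamke's comparison theorem, \cite{Wa}). In particular,
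\begin{equation}\label{comp}
y\le y'\le y+h\one\quad\Longrightarrow\quad Y^y_t\le Y^{y'}_t\le Y^y_t+h\one\quad\text{for all }t,
\end{equation}
so $R$ preserves monotonicity. Since $\beta$ is locally bounded, a fourth moment estimate gives, for each $\delta>0$ and locally uniformly in $y$,
\begin{equation}\label{small}
\PP\Big(\sup_{s\le t}|Y^y_s-y|\ge\delta\Big)\le Kt^2 .
\end{equation}
Suppose that $\widetilde Y$ starts at $y$ and has the additional drift $\sigma\eta_s$, where $\eta$ is adapted and has Euclidean norm at most $K_0$. By Girsanov's theorem and Pinsker's inequality, the laws of $\widetilde Y_t$ and $Y^y_t$ are equivalent, and
\begin{equation}\label{pinsker}
|\EE g(\widetilde Y_t)-\EE g(Y^y_t)|\le\|g\|_\infty K_0\sqrt t .
\end{equation}
If $\sigma$ has rank $d$, a localised Girsanov transformation also shows that the law of $Y^y_t$ is equivalent to Lebesgue measure for $t>0$.

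Call a Borel set $B$ \emph{negligible} if $\PP(Y^y_t\in B)=0$ for all $y$ and all $t>0$.

\begin{lemma}\label{basic}
{\rm(1)} The boundary of a lower set is negligible, and so is the set of discontinuities of an increasing function.

{\rm(2)} Let $w$ be in the range of $\sigma$, and let $O,B$ be open sets with $[y,y+w]\subset O$ and $y+w\in B$. With positive probability, $Y^y$ spends a positive amount of time in $B$ before leaving $O$.

{\rm(3)} Let $g$ be bounded and Borel. If $g$ is monotone, or if $\sigma$ has rank $d$, then $Rg$ is Lipschitz on $\RR^d$.
\end{lemma}

\begin{proof}
(1) Let $Y^{[\varepsilon]}$ start at $y$ and have the additional drift $\varepsilon v$. For $\varepsilon<\varepsilon'$, the difference $\Delta=Y^{[\varepsilon']}-Y^{[\varepsilon]}$ is nonnegative and continuously differentiable. If $\Delta^i_t=0$ for some $t>0$, cooperativity gives $\dot\Delta^i_t\ge(\varepsilon'-\varepsilon)v_i>0$, which is impossible. Hence $Y^{[\varepsilon]}_t\ll Y^{[\varepsilon']}_t$ for $t>0$. No two boundary points of a lower set $B$ are related by $\ll$, so the events $\{Y^{[\varepsilon]}_t\in\partial B\}$ are pairwise disjoint. One of them therefore has probability zero, and by equivalence of the laws so does $\{Y^y_t\in\partial B\}$. The discontinuities of an increasing $g$ lie in $\bigcup_{c\in\mathbb Q}\partial\{g<c\}$.

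(2) Write $w=\sigma e'$. The event that $|W_s-se'/\delta|<\delta$ for all $s\le\delta$ has positive probability. Since $\beta$ is bounded near the segment, for small $\delta$ we have $|Y^y_s-y-sw/\delta|\le K\delta$ for $s\le\delta$ on this event. Thus the path stays in $O$ up to time $\delta$ and ends in $B$.

(3) Put $h=|y-y'|$ and fix $t>0$. It suffices to prove
\begin{equation}\label{grad}
\EE g(Y^{y'}_t)-\EE g(Y^y_t)\le K\|g\|_\infty h/\sqrt t,
\end{equation}
since we can then exchange $y$ and $y'$ and integrate against $e^{-rt}dt$. We use coupling by change of measure, as in \cite{ATW}.

Suppose that $g$ is increasing. By \eqref{sub}, the process $\xi_s=Y^{y+h\one}_s-h(1-s/t)\one$, $s\le t$, has drift at most $\beta(\xi_s)+(h/t)v$, and $\xi_0=y$. Hence $Y^{y'}_t\le\xi_t\le\widetilde Y_t$, where $\widetilde Y$ starts at $y$ and has the additional drift $(h/t)v$. Now \eqref{pinsker} gives \eqref{grad}. For decreasing $g$, consider $-g$.

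Suppose that $\sigma$ has rank $d$. On $[0,t)$, solve the cooperative equation
\[
\dot\Delta_s=\beta(Y^y_s+\Delta_s)-\beta(Y^y_s)-\frac{\Delta_s}{t-s},\qquad\Delta_0=y'-y .
\]
By \eqref{sub}, $h(1-s/t)\one$ is a supersolution and its negative is a subsolution. So $|\Delta_s|\le h(1-s/t)$. The process $\widetilde Y=Y^y+\Delta$ starts at $y'$, has an additional drift of size at most $h/t$, and satisfies $\widetilde Y_t=Y^y_t$. Again \eqref{pinsker} gives \eqref{grad}.
\end{proof}

\section{The optimal stopping region}\label{s3}

\subsection{Approximation by bounded costs}

As in \cite{EM}, we first replace $H$ by $H^N=H\wedge N$. Let $V^N$, $C^N$ and $D^N$ be the corresponding value function and regions. We treat this problem by penalisation (see \cite{BL}), which avoids any change-of-variable formula.

\begin{lemma}\label{pen}
The function $V^N$ is bounded, continuous and increasing, and $\tau_{D^N}$ is optimal. Moreover,
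\begin{equation}\label{repN}
V^N=R\big[I_{C^N}(H^N+JV^N)\big],\qquad H^N+JV^N\ge0\ \text{ on }\inte D^N .
\end{equation}
\end{lemma}

\begin{proof}
For $\nu\in\mathbb N$, let $R^{(\nu)}$ be $R$ with $r_\io+\nu$ in place of $r_\io$. The equation
\begin{equation}\label{peneq}
u_\nu=R^{(\nu)}\big[H^N+Ju_\nu+\nu(u_\nu\wedge0)\big]
\end{equation}
is a fixed point equation for a contraction which preserves monotonicity. So it has a bounded increasing solution. Taking suprema in \eqref{peneq} shows that $k_\nu:=\nu u_\nu^+\le\|H^N\|_\infty$. The resolvent identity turns \eqref{peneq} into
\begin{equation}\label{pen2}
u_\nu=R[H^N+Ju_\nu-k_\nu],\qquad\text{that is,}\qquad u_\nu=G[H^N-k_\nu].
\end{equation}
By Lemma \ref{basic}(3), $u_\nu$ is continuous. Apply \eqref{DG}, first at an arbitrary stopping time and then at the entry time into $\{u_\nu\ge0\}$. This gives, respectively,
\[
u_\nu\le V^N+\|H^N\|_\infty/\nu\qquad\text{and}\qquad u_\nu\ge V^N .
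\]
Hence $u_\nu\to V^N$ uniformly, and $V^N$ is bounded, continuous and increasing. In particular, the layers of $C^N$ are open lower sets.

At a point of $C^N$ we have $k_\nu=0$ for large $\nu$. Now let $(\io,y)\in\inte D^N$ be a continuity point of $H^N$. Since $u_\nu\ge0$ on $D^N$, at this point
\[
k_\nu=\nu R^{(\nu)}[H^N+Ju_\nu]+\nu^2R^{(\nu)}[u_\nu\wedge0].
\]
The first term tends to $H^N+JV^N$. By \eqref{small}, the second is bounded in absolute value by $K\nu^2\int_0^\infty e^{-\nu t}t^2dt$, which tends to zero. By Lemma \ref{basic}(1), all remaining points form a negligible set in each layer. Bounded convergence in \eqref{pen2} gives the identity in \eqref{repN}.

Since $k_\nu\ge0$, the inequality in \eqref{repN} holds at continuity points of $H^N$. These are dense, because a line parallel to $\one$ meets the boundary of a lower set at most once. By monotonicity the inequality holds on all of $\inte D^N$. Finally, \eqref{repN} says that $V^N=G[H^NI_{C^N}-I_{D^N}JV^N]$. Applying \eqref{DG} at $\tau_{D^N}$ shows that this time is optimal.
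\end{proof}

\subsection{Removing the truncation}

\begin{theorem}\label{exist}
The function $V$ is bounded, continuous and increasing, and $\tau_D$ is optimal. There is a constant $N_0$ such that $H(\io,x/2)<N_0$ for all $(\io,x)\in C$. In particular, $H$ is bounded on $C$. With $f=H+JV$, we have
\begin{equation}\label{rep}
V=R[I_Cf],\qquad f>0\ \text{ on }\inte D .
\end{equation}
\end{theorem}

\begin{proof}
Start $(\alpha,X)$ at $(\io,x)$. Then $X^i_t\ge x_i\exp(\xi^i_t)$, where $\xi_0=0$ and
\[
d\xi^i_t=\Big(b^{ii}(\alpha_t)-\frac12\sum_j\sigma^{ij}(\alpha_t)^2\Big)dt+\sum_j\sigma^{ij}(\alpha_t)\,dW^j_t .
\]
Let $\rho$ be the exit time of $(\alpha,\xi)$ from $\{\io\}\times\{|\xi|<\log2\}$. Choose a smooth function with values in $[0,1]$ which vanishes at $(\io,0)$ and equals $1$ outside this set. Dynkin's formula for this function gives, for every stopping time $\tau$,
\[
\EE\big[e^{-\Lambda_\rho};\,\rho<\tau\big]\le K_1\,\EE\int_0^{\tau\wedge\rho}e^{-\Lambda_t}dt,
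\]
where $K_1$ does not depend on $\io$, $x$ or $\tau$. Put $N_0=K_1c_0/\min_\io\lambda(\io)$. Suppose that $N\ge N_0$ and $H(\io,x/2)\ge N_0$. Then $H^N(\alpha_t,X_t)\ge N_0$ for $t<\rho$, and so
\[
\EE\int_0^\tau e^{-\Lambda_t}H^N(\alpha_t,X_t)\,dt\ge N_0\,\EE\int_0^{\tau\wedge\rho}e^{-\Lambda_t}dt-\frac{c_0}{\min_\io\lambda(\io)}\EE\big[e^{-\Lambda_\rho};\,\rho<\tau\big]\ge0 .
\]
Thus, for every $N\ge N_0$, the set $C^N$ is contained in $\{(\io,x):H(\io,x/2)<N_0\}$. By \eqref{growth}, $H$ is bounded on the latter set. Hence $H=H^N$ on $C^N$ for large $N$, and then
\[
V\ge V^N=\EE_{\io,x}\int_0^{\tau_{D^N}}e^{-\Lambda_t}H(\alpha_t,X_t)\,dt\ge V .
\]
So $V=V^N$, and Lemma \ref{pen} applies. It gives $f\ge0$ on $\inte D$. The inequality is strict because $f$ increases strictly with respect to $\ll$.
\end{proof}

Since $\tau_D$ is a stopping time of $(\alpha,X)$, the value is unchanged if only such stopping times are allowed. It is also unchanged if only bounded ones are allowed, as one sees from $\tau_D\wedge T$.

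\section{Free-boundary problem}\label{s4}

For an open set $A\subset M\times E$, let $\zeta_A$ be as in \eqref{zeta} and put
\begin{equation}\label{UA}
U_A(\io,x)=\EE_{\io,x}\int_0^{\zeta_A}e^{-\Lambda_t}(HI_A)(\alpha_t,X_t)\,dt
=\sum_{l=0}^\infty(RI_AJ)^lR(I_AH)(\io,x).
\end{equation}
Here $I_A$ acts by multiplication, and the $l$th term is the contribution of the time between the $l$th and the $(l+1)$st jump of $\alpha$. The function $U_A$ is bounded below, may take the value $+\infty$, and satisfies
\begin{equation}\label{lin}
U_A=R\big[I_A(H+JU_A)\big].
\end{equation}
If $H$ is bounded on $A$, the series converges geometrically and $U_A$ is the only bounded solution of \eqref{lin}.

\begin{definition}\label{cand}
An open set $A\subset M\times E$ is a \emph{candidate} if none of its layers contains an orthant and at least one of the following holds:

{\rm(a)} every layer $A_\io$ is a lower set;

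{\rm(b)} every matrix $\sigma(\io)$ has rank $d$.
\end{definition}

In case (a) the condition on orthants just says that $A_\io\ne E$. In either case a candidate has the following property, where in case (a) we take for $w$ a large multiple of $v$:
\begin{equation}\label{P}
\text{for all $\io$ and $y$ there is $w\ge0$ in the range of $\sigma(\io)$ with }y+w\notin A_\io .
\end{equation}

Suppose that $U=U_A$ vanishes outside $A$. Formally, with $\mathbb L$ the generator of $(\alpha,X)$, it then solves the free-boundary problem
\[
\mathbb LU-\lambda U=-H\ \text{ in }A,\qquad U=|\nabla U|=0\ \text{ outside }A .
\]
The value function also satisfies two inequalities, namely $U\le0$ everywhere and $H+JU\ge0$ outside $A$. We show in this section that the first is automatic. We begin with a form of smooth fit which is valid for degenerate noise.

\begin{lemma}\label{fit}
Let $A$ be a candidate on which $H$ is bounded, and suppose that $U=U_A$ vanishes outside $A$. For each $\io$, the function $u=U(\io,\cdot)$ is Lipschitz on $\RR^d$. There is a closed set $\Gamma\subset A_\io^c$ such that $A^c_\io\setminus\Gamma$ is negligible and
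\begin{equation}\label{flat}
|u(y)|\le K|y-z|^{3/2}\qquad\text{for }z\in\Gamma,\ |y-z|\le1,
\end{equation}
where $K$ can be chosen uniformly for $z$ in a bounded set.
\end{lemma}

\begin{proof}
In case (b), $u$ is Lipschitz by \eqref{lin} and Lemma \ref{basic}(3). In case (a), take $N\ge0$ with $H\le N$ on $A$. Then $U=U_1-U_2$, where $U_1$ and $U_2$ are the series \eqref{UA} for the costs $g_1=N$ and $g_2=N-H^N$. Both costs are bounded, nonnegative and decreasing. This class of functions is preserved by $R$, by $J$ and by multiplication by $I_A$. Hence $U_i=R[I_A(g_i+JU_i)]$ is the image under $R$ of a bounded monotone function, and Lemma \ref{basic}(3) applies again.

By \eqref{lin} and \eqref{DR}, $|\EE u(Y^y_t)-u(y)|\le Kt$. Let $y$ range over a bounded set and let $t\le1$. By \eqref{small}, we have $|Y^y_t-y-\sigma W_t|\le Kt$ outside an event of probability at most $Kt$. Since $u$ is bounded and Lipschitz, it follows that
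\[
|\EE u(y+\sigma W_t)-u(y)|\le Kt .
\]
Put $\phi_y(\xi)=u(y+\sigma\xi)$ for $\xi\in\RR^n$. Divide the last inequality by $t$, integrate against a test function and let $t\downarrow0$. We find that the distributional Laplacian of $\phi_y$ is bounded on the ball of radius $2$, uniformly for $y$ in a bounded set. By the interior $W^{2,p}$ estimate \cite[Theorem 9.11]{GT}, applied to mollifications, and by Sobolev embedding, the functions $\phi_y$ are uniformly bounded in $C^{1,1/2}$ on the unit ball.

In case (a), take $\Gamma=A_\io^c$. Let $z\in\Gamma$ and let $h=|y-z|$ be small. For $s\ge h$ we have $y+sv\ge z$, so $y+sv\in\Gamma$. Thus the $C^{1,1/2}$ function $s\mapsto u(y+sv)=\phi_y(se)$ vanishes together with its derivative at $s=h$. This gives \eqref{flat} for small $h$, and the other values of $h$ are covered by the boundedness of $u$.

In case (b), $u$ itself is locally $C^{1,1/2}$. Let $\Gamma$ be the support of Lebesgue measure restricted to $A_\io^c$. Then $A_\io^c\setminus\Gamma$ is Lebesgue null, hence negligible. The gradient of $u$ vanishes at the density points of $A_\io^c$, and these are dense in $\Gamma$. So $u$ and $\nabla u$ vanish on $\Gamma$, which gives \eqref{flat}.
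\end{proof}

\begin{proposition}\label{mono}
Under the hypotheses of Lemma \ref{fit}, $U$ is increasing and $U\le0$.
\end{proposition}

\begin{proof}
Let $\ell\ge0$ be the smallest constant such that
\[
U(\io,y)-U(\io,y')\le\ell\,|y'-y|\qquad\text{for all $\io$ and all }y\le y' .
\]
It is finite by Lemma \ref{fit}. We show that $\ell\le\kappa\ell$.

Fix $\io$, $y$ and $w\ge0$ with $|w|=1$. Put $u=U(\io,\cdot)$ and $F=(H+JU)(\io,\cdot)$. For $0<h<1$, let $Y=Y^y$ and $Y'=Y^{y+hw}$, and let $\tau_h$ be the first time at which one of these processes is in $\Gamma$. Almost surely, both are in $A_\io$ for almost every $t<\tau_h$. By \eqref{comp}, $Y\le Y'\le Y+h\one$. Since $H$ is increasing, this implies $F(Y_t)-F(Y'_t)\le q_\io\ell h$. Applying \eqref{DR} to both processes at $\tau_h$, we obtain
\[
\frac{u(y)-u(y+hw)}h\le\kappa\ell+\EE\,\Theta_h,\qquad
\Theta_h=e^{-r_\io\tau_h}\,\frac{|u(Y_{\tau_h})-u(Y'_{\tau_h})|}h .
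\]
If $L$ is the Lipschitz constant of $u$, then $\Theta_h\le Le^{-r_\io\tau_h}$. Fix $T$. On $\{\tau_h\le T\}$, one of the two stopped points lies in $\Gamma$, and both are within distance $1$ of the compact set $Y([0,T])$. By \eqref{flat}, on this event $\Theta_h\le K(\omega,T)h^{1/2}$. Hence $\limsup_{h\downarrow0}\Theta_h\le Le^{-r_\io T}$ almost surely, for every $T$. By bounded convergence, $\EE\,\Theta_h\to0$.

Since $y$ was arbitrary, the Lipschitz function $s\mapsto u(y+sw)$ has derivative at least $-\kappa\ell$ almost everywhere. Therefore $\ell\le\kappa\ell$, so $\ell=0$ and $U$ is increasing. With $w$ as in \eqref{P}, we then have $U(\io,y)\le U(\io,y+w)=0$.
\end{proof}

\section{Nonlinear integral equation}\label{s5}

Our equation for the unknown region $A$ is
\begin{equation}\label{eq}
\EE_{\io,x}\int_0^{\zeta_A}e^{-\Lambda_t}(HI_A)(\alpha_t,X_t)\,dt=0\qquad\text{for all }(\io,x)\in\partial A .
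\end{equation}
By \eqref{UA}, the left-hand side is an explicit series of iterated integrals over the layers of $A$, taken against the Green kernels of the frozen diffusions. For $m=1$ the equation reduces to \eqref{old}.

\begin{theorem}\label{main}
Suppose that Assumptions \ref{A1} and \ref{A2} hold.

{\rm(1)} The continuation region $C$ solves \eqref{eq}, and $V=U_C$. It is a candidate if each $H(\io,\cdot)$ is unbounded. The layer $C_\io$ is nonempty if $H(\io,\cdot)$ takes a negative value.

{\rm(2)} If a candidate $A$ with nonempty layers solves \eqref{eq}, then $A=C$.

{\rm(3)} Let $A$ be any candidate which solves \eqref{eq}. Then $A\subset C$, with equality if and only if $H+JU_A\ge0$ on $\{\io\}\times E$ for every $\io$ with $A_\io=\emptyset$. Two candidate solutions with the same empty layers coincide.
\end{theorem}

Thus, when each $H(\io,\cdot)$ is unbounded, $C$ is the largest of at most $2^m$ candidate solutions. If each $H(\io,\cdot)$ also takes a negative value, $C$ is the only one with no empty layer.

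\begin{proof}
By \eqref{rep}, $V$ is a bounded solution of \eqref{lin} with $A=C$. So $V=U_C$, and \eqref{eq} holds. The layers of $C$ are open lower sets. If $H(\io,\cdot)$ is unbounded, then $C_\io\ne E$ by Theorem \ref{exist}. If $C_\io$ is empty, then $H\ge f>0$ on that layer. This proves (1).

Now let $A$ be a candidate solving \eqref{eq}, and put $U=U_A$ and $F=H+JU$. Steps 1, 2 and 4 below adapt the argument of \cite{Pe}, and Step 3 replaces its sign condition. Within a layer we write $Y$ for the frozen process and omit $\io$ from the arguments. We have $V\le0$, and $I_Cf\le f$ outside the negligible set $\partial C_\io$. So \eqref{rep} and \eqref{DR} give
\begin{equation}\label{Vineq}
V(y)\le\EE\int_0^\tau e^{-r_\io t}f(Y^y_t)\,dt
\end{equation}
for every stopping time $\tau$, with equality for the exit time from $C_\io$.

\smallskip
\emph{Step 1: $U=0$ outside $A$, and $U\ge V$.} For $y\notin A_\io$, apply \eqref{DR} to \eqref{lin} at the entry time into $\overline{A_\io}$. The process is then on $\partial A_\io$, so $U(y)=0$ by \eqref{eq}. Consequently, for all $y$,
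\[
U(y)=\EE\int_0^\tau e^{-r_\io t}F(Y^y_t)\,dt,
\]
where $\tau$ is the exit time from $A_\io$. The number $s=\sup(V-U)^+$, with the supremum taken over all layers, is finite, and $f\le F+q_\io s$. By \eqref{Vineq}, $V\le U+\kappa s$. Hence $s=0$.

\smallskip
\emph{Step 2: $A\subset C$.} Suppose that $A_\io$ meets $D_\io$. Increasing all coordinates of a common point slightly, we find $z\in A_\io\cap\inte D_\io$. By \eqref{P}, there is $w\ge0$ in the range of $\sigma(\io)$ with $z+w\notin A_\io$. The segment $[z,z+w]$ lies in $\inte D_\io$. Start $Y$ at $z+w$ and let $\tau$ be its exit time from $\inte D_\io$. By Step 1, $U(Y_\tau)\ge V(Y_\tau)=0$, and $F\ge f>0$ on $\inte D_\io$. So \eqref{DR} and Lemma \ref{basic}(2) give
\[
0=U(z+w)\ge\EE\int_0^\tau e^{-r_\io t}(I_AF)(Y_t)\,dt>0,
\]
which is a contradiction.

It follows that $H$ is bounded on $A$. By Proposition \ref{mono}, $U$ is increasing and nonpositive. Hence $F$ is increasing, and strictly so with respect to $\ll$.

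\smallskip
\emph{Step 3: if $A_\io\ne\emptyset$, then $F\ge0$ on $A_\io^c$ outside a negligible set.} By strict monotonicity, $A_\io$ contains a ball on which $F$ is either everywhere positive or everywhere negative. Applying \eqref{DR} at the exit time from this ball shows that $U$ is not identically zero in this layer. So $\{U<0\}$ is a nonempty open lower set contained in $A_\io$.

Let $O$ be the interior of the lower set $\{F<0\}$, and let $y\in O$. For large $T$, the segment from $y$ to $y-Tv$ lies in $O$ and ends in $\{U<0\}\subset A_\io$. Let $\tau$ be the exit time from $O$. Since $U\le0$, \eqref{DR} and Lemma \ref{basic}(2) give
\[
U(y)\le\EE\int_0^\tau e^{-r_\io t}(I_AF)(Y^y_t)\,dt<0 .
\]
Thus $O\subset A_\io$. It follows that $F\ge0$ on $A_\io^c\setminus\partial\{F<0\}$, and Lemma \ref{basic}(1) completes the step.

\smallskip
\emph{Step 4: conclusion.} Suppose that $F\ge0$ on every empty layer of $A$. In the situation of (2) this is vacuous. By Step 3, in every layer $I_AF\le F$ outside a negligible set. Put $s'=\sup(U-V)$, which is finite and nonnegative, and let $\tau$ be the exit time from $C_\io$. Using $U\le0$ and the case of equality in \eqref{Vineq}, we obtain
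\[
U(y)\le\EE\int_0^\tau e^{-r_\io t}F(Y^y_t)\,dt\le\EE\int_0^\tau e^{-r_\io t}f(Y^y_t)\,dt+\kappa s'=V(y)+\kappa s' .
\]
Hence $s'=0$ and $U=V$. Then $C=\{U<0\}\subset A$, and so $A=C$ by Step 2. Conversely, if $A=C$, then $F=f>0$ on the empty layers by \eqref{rep}. This proves (2) and the first assertion of (3).

Finally, let $S=\{\io:A_\io\ne\emptyset\}$, which we may assume to be nonempty. Consider the model with regime set $S$, the same rates $q_{\io\jmath}$ for distinct $\io,\jmath\in S$, and the discount rates $\lambda(\io)+\sum_{\jmath\notin S}q_{\io\jmath}$. It has the same numbers $r_\io$, so it yields the same series \eqref{UA} on $S\times E$. By (2), $A$ is the continuation region of this model. Hence $A$ is determined by $S$.
\end{proof}

We now express the result in terms of boundary functions, in the original coordinates $x=(x',x_d)$. For functions $b_\io:(0,\infty)^{d-1}\to[0,\infty)$, put $A(b)=\{(\io,x):x_d<b_\io(x')\}$.

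\begin{corollary}\label{graph}
Let $d\ge2$. Suppose in addition that each $H(\io,\cdot)$ is concave, has bounded sublevel sets and takes a negative value. Then $C=A(b)$ for bounded, convex and decreasing functions $b_\io$. They form the only family of continuous decreasing functions, none identically zero, such that
\[
U_{A(b)}\big(\io,x',b_\io(x')\big)=0\qquad\text{whenever }b_\io(x')>0 .
\]
If every $\sigma(\io)$ has rank $d$, they form the only such family of continuous functions, monotone or not.
\end{corollary}

\begin{proof}
The process $X$ is affine in its initial point, so $V(\io,\cdot)$ is concave and $D_\io$ is convex. By Theorem \ref{exist}, $C$ is bounded. Hence $b_\io(x')=\inf\{x_d:(x',x_d)\in D_\io\}$ is bounded, convex and decreasing, and therefore continuous. For any family $b$ in the stated classes, $A(b)$ is a candidate with nonempty layers, and its boundary is the part of the graph on which $b_\io>0$. Theorem \ref{main} applies.
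\end{proof}

\subsection{Comparison with the equation of Ernst and Mei}

Let $\widetilde V=G(HI_C)$. Equations (5.1) and (5.2) of \cite{EM} assert that $\widetilde V=0$ on $\partial C$ and that $\widetilde V=V$.

\begin{proposition}\label{fail}
We have $V=\widetilde V+G(I_D|JV|)$. If all layers of $C$ coincide, then $V=\widetilde V$. Suppose instead that they do not all coincide, that $Q$ is irreducible, and that every $\sigma(\io)$ has rank $d$. Then $\widetilde V<V$ everywhere, and $C$ violates \eqref{old} at every point of $\partial C$.
\end{proposition}

\begin{proof}
By \eqref{rep}, $V=R[HI_C-I_DJV+JV]$, and $JV\le0$. This gives the identity. If the layers coincide, then $JV=0$ on $D$.

Otherwise, by irreducibility, there are $\io\ne\jmath$ with $q_{\io\jmath}>0$ and $C_\jmath\not\subset C_\io$. The function $g=I_D|JV|$ is then positive on the nonempty open subset $C_\jmath\cap\inte D_\io$ of layer $\io$. By Lemma \ref{basic}(2), $Rg>0$ on this whole layer. By irreducibility, $Gg=\sum_l(RJ)^lRg$ is positive everywhere.
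\end{proof}

The missing term arises because $\mathbb LV-\lambda V=JV$ on $\inte D$, whereas the decomposition (5.5) in \cite{EM} has no contribution from the interior of the stopping region. Proposition \ref{faildet} gives a case, satisfying all the hypotheses of \cite{EM}, in which the layers do differ.

\subsection{Sharpness}

The sets $\emptyset$ and $M\times E$ have no boundary, so some exclusion of empty layers and of orthants is necessary in Theorem \ref{main}(2). The following examples concern the other hypotheses. In all of them $m=1$, $a=0$ and $b^{ij}=0$ for $i\ne j$. We can then give $Y$ any constant drift by a choice of the $b^{ii}$.

\begin{example}[The condition on the noise]
Let $\sigma$ be any matrix whose range contains no $v\gg0$. By Gordan's theorem of the alternative, there is a nonzero $p\ge0$ with $p^{\top}\sigma=0$. Take $Y_t=y+t\one+\sigma W_t$ and $H=e^{p\cdot y}-1$, which satisfies Assumption \ref{A2}. The process $p\cdot Y$ is deterministic and increasing. Hence every lower set $\{p\cdot y<s\}$, $s\in\RR$, solves \eqref{eq}. So Assumption \ref{A1} identifies exactly the matrices $\sigma$ for which Theorem \ref{main}(2) holds for all our drifts and costs.
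\end{example}

\begin{example}[Non-monotone sets with degenerate noise]
Let $\sigma$ be any matrix of rank less than $d$ which satisfies Assumption \ref{A1}, and choose $p\ne0$ with $p^\top\sigma=0$. Take $Y_t=y+\sigma W_t$ and $H=\sum_ix_i-1$. Then $p\cdot Y$ is constant, so for $A=C\cap\{p\cdot y<0\}$ we have $U_A=VI_{\{p\cdot y<0\}}$. Thus $A$ solves \eqref{eq}, and it contains no orthant. Every line parallel to $v$ meets $C$, and $p\cdot v=0$, so $\emptyset\ne A\ne C$. For $d=2$, $\sigma=(1,1)^\top$ and $p=(-1,1)^\top$, the set $A$ is the region under the continuous curve $\min\{b(x_1),x_1\}$. Monotonicity of the candidates therefore cannot be dropped in the degenerate case, even for continuous graphs.
\end{example}

\begin{example}[Monotonicity of the cost]
Let $d=1$, $Y_t=y+W_t$ and $\lambda=1/2$. The Green kernel is $e^{-|y-y'|}$, so for $A=\{x<s\}$ equation \eqref{eq} reads $\int_0^sH(x)\,dx=0$. If $H$ is the derivative of $x(x-1)(x-2)(x-3)$, then $s=1,2,3$ are all solutions.
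\end{example}

\begin{remark}
Condition \eqref{growth} was used only in Theorem \ref{exist}, to bound $H$ on the continuation region. We do not know whether it can be omitted.
\end{remark}

\section{Quickest detection of several Markovian drifts}\label{s6}

Suppose that we observe $\alpha$ and the $n$-dimensional process
\[
dZ^j_t=\mu(\alpha_t)\,I(t\ge\theta,\ j\in\mathcal S)\,dt+dB^j_t,\qquad j=1,\dots,n .
\]
Here $B$ is a standard Brownian motion, and $\mu(\io)\ne0$ for all $\io$. The set $\mathcal S$ is a random $k$-element subset of $\{1,\dots,n\}$, with $k\ge1$ and $\PP(\mathcal S=S)=p_S$. The change time satisfies $\PP(\theta=0)=\pi\in(0,1)$ and $\PP(\theta>t)=(1-\pi)e^{-\lambda t}$. The objects $\alpha$, $B$, $\mathcal S$ and $\theta$ are independent. For $c>0$ and $\gamma\ge0$, we minimise the risk
\[
\mathcal R(\tau)=\PP(\tau<\theta)+c\,\EE\int_0^{(\tau-\theta)^+}e^{\gamma s}\,ds
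\]
over stopping times of $(\alpha,Z)$. The case $m=1$, $\gamma=0$ is the problem of \cite{EP,EMP}. The case $n=2$, $k=1$, $\gamma>0$ is the problem of \cite[Section 6]{EM}, up to a rescaling of $c$.

\subsection{Reduction to optimal stopping}

We use the same change of measure as these papers. Let $\PP^\infty$ be the law under which no change occurs, and put
\begin{align*}
L^S_t&=\exp\Big(\sum_{j\in S}\int_0^t\mu(\alpha_s)\,dZ^j_s-\frac k2\int_0^t\mu(\alpha_s)^2ds\Big),\\
\Phi^S_t&=e^{(\lambda+\gamma)t}L^S_t\Big(\frac\pi{1-\pi}+\int_0^t\frac{\lambda e^{-(\lambda+\gamma)s}}{L^S_s}\,ds\Big).
\end{align*}
Given $\theta=s$ and $\mathcal S=S$, the observations up to time $t$ have density $L^S_t/L^S_{s\wedge t}$ with respect to $\PP^\infty$. Integrating over $s$ and $S$ gives $\PP(\tau<\theta)=(1-\pi)\EE^\infty e^{-\lambda\tau}$ and
\[
\EE\big[e^{\gamma(t-\theta)};\,\theta\le t<\tau\big]=(1-\pi)e^{-\lambda t}\,\EE^\infty\Big[\sum_Sp_S\Phi^S_t;\,t<\tau\Big].
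\]
Therefore
\[
\mathcal R(\tau)=(1-\pi)\Big(1+c\,\EE^\infty\int_0^\tau e^{-\lambda t}H(\Phi_t)\,dt\Big),\qquad H(x)=\sum_Sp_Sx_S-\frac\lambda c .
\]
Under $\PP^\infty$, the process $Z$ is a Brownian motion and
\[
d\Phi^S_t=\big[\lambda+(\lambda+\gamma)\Phi^S_t\big]dt+\mu(\alpha_t)\Phi^S_t\sum_{j\in S}dZ^j_t .
\]
This is \eqref{sde} with $d=\binom nk$. The noise is degenerate for $1<k<n-1$, but in all cases $\sigma(\io)\one=k\mu(\io)\one$. So Assumptions \ref{A1} and \ref{A2} hold, even if some of the $p_S$ vanish. Theorems \ref{exist} and \ref{main} give the following solution.

\begin{corollary}
The minimal risk equals $(1-\pi)\big(1+cV(\alpha_0,\frac\pi{1-\pi}\one)\big)$, and it is attained at the first exit time of $(\alpha,\Phi)$ from $C$. The set $C$ is the only open solution of \eqref{eq} whose layers are lower sets other than $\emptyset$ and $E$. For $k=1$, it is the only open solution whose layers are nonempty and contain no orthant.
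\end{corollary}

\subsection{The boundary depends on the regime}

\begin{proposition}\label{faildet}
Let $n=m=2$ and $k=1$. Suppose that both prior probabilities $p_S$ are positive, that $q_{12},q_{21}>0$, and that $\mu(1)^2\ne\mu(2)^2$. Then $C_1\ne C_2$. Consequently the optimal boundary violates \eqref{old} at every point, and Theorem 5.1 and Corollary 6.1 of \cite{EM} do not hold as stated.
\end{proposition}

\begin{proof}
We work in the coordinates $x$. Assume that $\mu(1)^2>\mu(2)^2$ and, for a contradiction, that $C_1=C_2$. Let $\mathcal L_\io$ be the generator of the frozen diffusion, and put $V_\io=V(\io,\cdot)$. These functions are concave, and $C_1$ is nonempty and bounded.

On any ball with closure in $E$, the linear Dirichlet problem for $r_\io-\mathcal L_\io$ with the bounded right-hand side $I_Cf$ and the continuous boundary values $V_\io$ has a solution in $W^{2,p}_{\rm loc}$ for all $p<\infty$ \cite[Corollary 9.18]{GT}. By the It\^o--Krylov formula \cite[Section 2.10]{Kr}, together with \eqref{rep} and \eqref{DR}, this solution is $V_\io$. Since $JV=0$ on $D$, we obtain
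\[
\mathcal L_\io V_\io-\lambda V_\io+q_{\io\jmath}(V_\jmath-V_\io)=-HI_{C_1}\quad\text{a.e.},\qquad\{\io,\jmath\}=\{1,2\}.
\]
Put $w=V_2-V_1$ and $\bar r=\lambda+q_{12}+q_{21}$. Subtracting the two equations and using concavity gives
\[
(\bar r-\mathcal L_1)w=g:=-\tfrac12\big(\mu(1)^2-\mu(2)^2\big)\big(x_1^2\partial_{11}V_2+x_2^2\partial_{22}V_2\big)\ge0 .
\]
Since $w$ is bounded, the It\^o--Krylov formula, localisation and monotone convergence yield
\[
w(x)=\EE\int_0^\infty e^{-\bar rt}g(X^{1,x}_t)\,dt .
\]
The left-hand side vanishes for $x\in D_1$, and the law of $X^{1,x}_t$ is equivalent to Lebesgue measure on $E$. Hence $g=0$ almost everywhere. The Hessian of $V_2$ is thus negative semidefinite with zero diagonal, so $V_2$ is affine. It vanishes on an open set, and therefore everywhere. This contradicts $C_2\ne\emptyset$. The last assertion follows from Proposition \ref{fail}.
\end{proof}

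\end{document}
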